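\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\ksep}{{k^{\operatorname{sep}}}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\Xsep}{{X^{\operatorname{sep}}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\HH}{{\operatorname{H}}}
\newcommand{\rmE}{\operatorname{E}}
\newcommand{\rmT}{\operatorname{T}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\Tate}{{\operatorname{Tate}}}
\DeclareMathOperator{\End}{End}
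\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\PIC}{\mathbf{Pic}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem*{conjectureT}{Conjecture~$\rmT^p(X,\ell)$}
\newtheorem*{conjectureE}{Conjecture~$\rmE^p(X,\ell)$}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Computing N\'eron--Severi groups with matrices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Poonen, Testa, and van Luijk that
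N\'eron--Severi groups, and the ranks of groups of cycles modulo numerical
equivalence, are computable under the Tate conjecture.
Hilbert schemes are replaced by a variety of matrices of rank~$1$,
and the computation of zeta functions and Betti numbers is replaced by a
comparison of two finite Galois modules.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $X$ be a smooth projective geometrically integral variety over a finitely
generated field $k$, and write $\Xsep$ for its base change to a separable closure.
The cycles on $\Xsep$ can be listed one at a time.
A long enough list generates the group $\Num^p \Xsep$ of numerical equivalence
classes in codimension~$p$, and a long enough list of divisors generates the
N\'eron--Severi group $\NS \Xsep$.

How can an algorithm tell that its list is long enough, and find all the relations?
Poonen, Testa, and van Luijk \cite{PTvL} showed how to compute $\NS \Xsep$,
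assuming the Tate conjecture for $X$ and an algorithm for \'etale cohomology with
finite coefficients.
They also computed $\rk \Num^p \Xsep$, assuming in addition that numerical and
homological equivalence agree, as is known for $p=1$.

In this paper we give a simpler proof of these results, in the same generality.
Given an algorithm for \'etale cohomology, we obtain an algorithm for the Galois
module $\NS \Xsep$ that halts exactly when the Tate conjecture holds for divisors
on $X$ (Theorem~\ref{T:NS}\eqref{I:main}), and an algorithm for $\rk \Num^p \Xsep$
that halts exactly when the two conjectures hold in codimension~$p$
(Theorem~\ref{T:Num}).
With no hypothesis, we compute $(\NS \Xsep)_\tors$, and more generally the
saturation of any given Galois submodule of $\NS\Xsep$
(Theorem~\ref{T:NS}\eqref{I:saturate}).
This recovers \cite[Theorems~8.15, 8.32, 8.33, and Remark~8.34]{PTvL}.
The field $k$ may have any characteristic, and need not be perfect.

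Two observations shorten the proof.
First, a line bundle on $X$ is the image of a matrix of sections of $\OO_X(2n)$
that has rank~$1$ at every point.
The equations for such matrices are just the $2 \times 2$ minors,
and for an explicit $n$, the matrices representing a given algebraic equivalence
class form one connected component (Proposition~\ref{P:components}).
Second, torsion in $\ell$-adic cohomology appears modulo $\ell^n$ in two adjacent
degrees, whereas the free parts in those degrees have different weights.
So one can bound the torsion by comparing two finite Galois modules
(Lemma~\ref{L:separating}).

\section{Previous approaches}\label{S:previous}

The closest earlier work, and what we take from it, is as follows.
\begin{itemize}
\item
The strategy for the rank is that of \cite{PTvL}: enlarge $k$ using a lemma of
Minkowski \cite{Minkowski}, count Galois invariants modulo $\ell^n$, and search for
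cycles attaining the resulting bound.
This requires a bound on the torsion in $\ell$-adic cohomology.
In \cite[Section~8.1]{PTvL}, that bound comes from an argument of Wittenberg,
which starts from the Betti numbers; these are found by constructing a reduction of
$X$ over a finite field and computing its zeta function.
Our algorithm does none of this, and Frobenius elements appear only in the proof
that a search ends.
The use of polynomials in Frobenius to control torsion goes back at least to
Gabber~\cite{Gabber}.
\item
The passage from the rank to the group in \cite[Sections~8.3 and~8.4]{PTvL}
also uses the connected components of a parameter space.
There one determines a Hilbert polynomial by interpolation, constructs the Hilbert
scheme from Gotzmann's theorems, shows that divisors form an open and closed
subscheme, and selects the components in a given numerical class;
saturation repeats this for each of finitely many cosets.
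Here a single variety of matrices supplies all the generators.
\item
Kweon and Venkatesh \cite{KV} compute the group scheme $\PIC^\tau_{X/k}$ of
numerically trivial line bundles, which carries more information than
$(\NS\Xsep)_\tors$.
They too work with divisors, Grassmannians, and Gotzmann's theorems.
For $\NS$ itself, they cite \cite{PTvL} as the best available algorithm.
\item
Anderson \cite{Anderson} represents line bundles on a curve by matrices of sections
of rank~$\le 1$, which he calls Segre matrices, in order to construct Jacobians.
Section~\ref{S:matrices} adapts this device to any dimension.
Since we need only connected components, we never form a quotient.
\item
As in \cite{PTvL}, uniform global generation comes from work of
Keeler \cite{Keeler}.
We need it in families, so we include his short argument (Lemma~\ref{L:Keeler}),
which was found independently by Hara (see \cite{Schwede}).
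\item
The required algorithm for \'etale cohomology was given in \cite{PTvL} for varieties
that lift to characteristic~$0$, and by Madore and Orgogozo \cite{MO} in general.
It is a hypothesis of the theorem being reproved, and we do not revisit it.
\end{itemize}

\section{Notation}\label{S:notation}

Throughout, $k$ is a finitely generated field of characteristic $\kappa \ge 0$,
with separable and algebraic closures $\ksep \subseteq \kbar$,
and $G := \Gal(\ksep/k)$.
We fix a smooth projective geometrically integral variety $X \subseteq \PP^N_k$ of
dimension $d$, whose ideal is generated by forms of degree at most $\delta$,
where $\delta \ge 1$.
Put
\[
	c := N\delta .
\]
A bar over a $k$-scheme denotes base change to $\kbar$.
The \defi{saturation} of a subgroup $A$ of an abelian group $B$ is the inverse image
of $(B/A)_\tors$ in $B$.

Write $\calZ^p$ for the group of cycles of codimension~$p$, and $\Num^p$ for its
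quotient by numerical equivalence, which is free of finite rank.
Two line bundles on $\Xbar$ are \defi{algebraically equivalent} if they lie in the
same connected component of the Picard scheme $\PIC_{\Xbar/\kbar}$.
The group of classes is $\NS \Xbar$, and $\NS \Xsep$ is the subgroup of classes of
line bundles defined over $\ksep$.
We use two standard facts, for which see \cite{Kleiman}.
Each component of $\PIC_{\Xbar/\kbar}$, with its reduced structure, is smooth and
irreducible and carries a Poincar\'e bundle.
And by Matsusaka's theorem, a divisor is numerically trivial if and only if its
class in $\NS \Xbar$ is torsion.

\section{A group-theoretic lemma}\label{S:group}

\begin{lemma}\label{L:lattice}
Let $\ell$ be a prime, and let a group $\Gamma$ act linearly on a free
$\Z_\ell$-module $\Lambda$ of finite rank, trivially on $\Lambda/\ell^2\Lambda$.
Let $r$ be the rank of the submodule of elements with finite orbit.
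Then there is a constant $C$ such that
\[
	\ell^{rn} \le \#(\Lambda/\ell^n\Lambda)^\Gamma \le C\ell^{rn}
	\qquad\text{for all $n \ge 1$.}
\]
\end{lemma}

\begin{proof}
We begin with Minkowski's argument.
For $g \in \Gamma$ and any prime $q$, the endomorphism $1+g+\cdots+g^{q-1}$ lies in
$q + \ell^2 \End\Lambda \subseteq q(1+\ell\End\Lambda)$, so it is injective.
Thus $g^q$ and $g$ have the same fixed vectors.
By induction, the same holds for every positive power of $g$.
Hence an element with finite orbit is fixed, and $r = \rk \Lambda^\Gamma$.

Choose $g_1,\ldots,g_s \in \Gamma$ such that the $g_i-1$ span the same
$\Z_\ell$-submodule of $\End\Lambda$ as all the $g-1$.
Then $\Lambda^\Gamma$ is the kernel of $(g_i-1)_i \colon \Lambda \to \Lambda^s$,
and $(\Lambda/\ell^n\Lambda)^\Gamma$ is the kernel of its reduction modulo $\ell^n$.
If the nonzero elementary divisors of this map are the $\ell^{e_j}$,
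then the second kernel has order $\ell^{rn+\sum_j \min(n,e_j)}$.
\end{proof}

\section{Upper bounds on the dimension of the space of Tate classes}\label{S:upper}

\begin{setup}\label{Setup}
Choose $p \in \{0,\ldots,d\}$ and a prime $\ell \ne \kappa$.
Abbreviate \'etale cohomology groups by
\[
	\HH^i := \HH^i(\Xsep,\Z_\ell(p)), \qquad
	\HH^i_n := \HH^i(\Xsep,(\Z/\ell^n\Z)(p)), \qquad
	V := \HH^{2p} \otimes_{\Z_\ell} \Q_\ell .
\]
The vectors in $V$ with finite $G$-orbit form the space $V^\Tate$ of
\defi{Tate classes}. Put $r := \dim V^\Tate$.
\end{setup}

The $\Z_\ell$-modules $\HH^i$ are finitely generated, and there are exact sequences
of $G$-modules
\begin{equation}\label{E:coefficients}
	0 \to \HH^i/\ell^n\HH^i \to \HH^i_n \to \HH^{i+1}[\ell^n] \to 0;
\end{equation}
see \cite[Lemma~V.1.11]{Milne}.
Call an integer $t \ge 1$ \defi{separating} if no $G$-module of exponent exactly
$\ell^t$ is a subquotient of both $\HH^{2p-1}_t$ and $\HH^{2p}_t$.

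\begin{lemma}\label{L:separating}
\hfill
\begin{enumerate}[\upshape (a)]
\item If $t$ is separating, then $\ell^t \HH^{2p}_\tors = 0$.
\item Every sufficiently large $t$ is separating.
\end{enumerate}
\end{lemma}

\begin{proof}
\hfill
\begin{enumerate}[\upshape (a)]
\item
Suppose that $S := \HH^{2p}_\tors$ has exponent $\ell^m$ with $m \ge t$.
Then $\ell^{m-t}S$ has exponent $\ell^t$.
It is a submodule of $S[\ell^t]$, which by \eqref{E:coefficients} is a quotient of
$\HH^{2p-1}_t$.
It is also a quotient of $S/\ell^t S$, which injects into
$\HH^{2p}/\ell^t\HH^{2p} \subseteq \HH^{2p}_t$ because $\HH^{2p}/S$ is torsion-free.
So $t$ is not separating.
\item
Extend $X$ to a smooth projective scheme over a normal integral base of finite type
over $\Z[1/\ell]$ with function field $k$.
Let $g \in G$ lift a geometric Frobenius element at a closed point of the base,
with residue field $\F_q$.
Let $f_i \in \Z_\ell[x]$ be the characteristic polynomial of $g$ on
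$\HH^i/\HH^i_\tors$.
By smooth proper base change and \cite[Th\'eor\`eme~1.6]{Deligne}, the roots of
$f_i$ are algebraic numbers whose complex absolute values all equal $q^{i/2-p}$.
So $f_{2p-1}$ and $f_{2p}$ are coprime in $\Q_\ell[x]$,
and the ideal that they generate in $\Z_\ell[x]$ contains some $\ell^m$.

Let $\ell^e$ kill the torsion of every $\HH^i$.
Then $\ell^e f_i(g)$ kills $\HH^i$, so by \eqref{E:coefficients},
$\ell^{2e} f_i(g)$ kills $\HH^i_t$ for all $t$.
Therefore $\ell^{2e+m}$ kills every common subquotient of $\HH^{2p-1}_t$ and
$\HH^{2p}_t$, and every $t > 2e+m$ is separating.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}[cf.~{\cite[Lemma~5.5]{PTvL}}]\label{P:upper}
Suppose that $\ell^t \HH^{2p}_\tors = 0$ and that $G$ acts trivially on
$\HH^{2p}_{t+2}$. Then the integers
\[
	u_n := \left\lfloor \frac{1}{n} \log_\ell \#\bigl(\HH^{2p}_{t+n}\bigr)^G
	\right\rfloor \qquad (n \ge 1)
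\]
satisfy $u_n \ge r$, with equality for all large $n$.
\end{proposition}

\begin{proof}
The module $\Lambda := \ell^t\HH^{2p}$ is torsion-free, so it is a lattice in $V$.
By \eqref{E:coefficients}, $\Lambda/\ell^n\Lambda$ is a $G$-submodule of
$\HH^{2p}_{t+n}$ of index at most $\#(\HH^{2p}/\Lambda) \cdot \#\HH^{2p+1}_\tors$,
a bound independent of $n$.
In particular, $G$ acts trivially on $\Lambda/\ell^2\Lambda$.
Lemma~\ref{L:lattice} now gives
$\ell^{rn} \le \#(\HH^{2p}_{t+n})^G \le C'\ell^{rn}$ for a constant $C'$.
\end{proof}

\section{Line bundles and matrices of rank one}\label{S:matrices}

\begin{definition}\label{D:Y}
For $n \ge 0$, consider the affine space over $k$ of $(d+1)\times(d+1)$ matrices
with entries in $\HH^0(X,\OO(2n))$.
Let $Y_n$ be the locally closed subscheme on which the $2 \times 2$ minors are zero
in $\HH^0(X,\OO(4n))$ and the entries have no common zero on $X$.
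\end{definition}

The universal matrix is a map $\OO(-n)^{d+1} \to \OO(n)^{d+1}$ on $X \times Y_n$.
Locally, one of its entries is a unit, and row and column operations turn it into
$\operatorname{diag}(1,0,\ldots,0)$.
So its image is a line subbundle, whose formation commutes with base change.
This defines a morphism
\begin{equation}\label{E:to Pic}
	Y_n \to \PIC_{X/k}, \qquad M \mapsto \LL_M := \text{the image of $M$}.
\end{equation}
Any nonzero column of $M$ is a section of $\LL_M(n)$, whose divisor is cut out by
the entries of that column.
Subtracting $n$ hyperplane sections gives a divisor representing $\LL_M$.

Let $K$ be $\ksep$ or $\kbar$, and let $\LL$ be a line bundle on $X_K$.
A \defi{generating pair} for $\LL$ consists of tuples
\[
	s \in \HH^0(X_K,\LL^{-1}(n))^{d+1}, \qquad s' \in \HH^0(X_K,\LL(n))^{d+1},
\]
neither of which has a common zero.
Equivalently, it is a diagram
$\OO(-n)^{d+1} \twoheadrightarrow \LL \hookrightarrow \OO(n)^{d+1}$
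in which $\LL$ is a subbundle of the last term.
Hence the $M \in Y_n(K)$ with $\LL_M \simeq \LL$ are exactly the matrices
$(s_i s'_j)$ formed from generating pairs for $\LL$.

A generating pair exists as soon as $\LL(n)$ and $\LL^{-1}(n)$ are globally
generated.
Indeed, since $K$ is infinite, any base-point-free space of sections contains $d+1$
sections with no common zero: choose them in turn, so that each lowers the dimension
of the common zero locus.

\begin{lemma}[cf.~\cite{Keeler}]\label{L:Keeler}
Let $B$ be a smooth irreducible affine $\kbar$-variety, let $Z := \Xbar \times B$,
and let $\scrA$ be a line bundle on $Z$ that is ample on every closed fiber of
$Z \to B$.
Then $\omega_Z \otimes \scrA(d)$ is globally generated.
\end{lemma}

\begin{proof}
Mumford's regularity lemma, in its form over an affine base \cite[\S8]{Quillen},
says that a coherent sheaf $\FF$ on $Z \subseteq \PP^N_B$ is globally generated if
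$\HH^i(Z,\FF(-i))=0$ for all $i \ge 1$.
Only $i \le d$ matters, since the fibers have dimension $d$.
For these $i$, the bundle $\scrA(d-i)$ is ample on the fibers, and hence on $Z$.

If $\kappa=0$, take $\FF := \omega_Z \otimes \scrA(d)$.
Kodaira's theorem gives the required vanishing on each closed fiber, and cohomology
and base change gives it on $Z$.

If $\kappa>0$, let $F \colon Z \to Z$ be the absolute Frobenius morphism, and take
$\FF := (F^e_*\omega_Z) \otimes \scrA(d)$ with $e$ large.
The projection formula and Serre vanishing give
\[
	\HH^i(Z,\FF(-i)) \simeq
	\HH^i\bigl(Z,\omega_Z \otimes \scrA(d-i)^{\otimes \kappa^e}\bigr) = 0
	\qquad (1 \le i \le d).
\]
Since $Z$ is smooth, the Cartier operator $F_*\omega_Z \to \omega_Z$ is surjective
\cite[\S1.3]{BK}.
So $\omega_Z \otimes \scrA(d)$ is a quotient of the globally generated sheaf $\FF$.
\end{proof}

For $a \in \Z_{\ge 0}$, call a line bundle $\LL$ on $\Xbar$ \defi{$a$-bounded} if
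\[
	|\deg \LL|_C| \le a \deg C \qquad\text{for every curve $C \subseteq \Xbar$},
\]
that is, if $\LL(a)$ and $\LL^{-1}(a)$ are nef.
This depends only on the class of $\LL$ in $\NS\Xbar$, and it holds if $\LL(a)$ and
$\LL^{-1}(a)$ are globally generated.

\begin{proposition}\label{P:components}
Let $\LL$ be an $a$-bounded line bundle on $\Xbar$, and let $n \ge a+c$.
\begin{enumerate}[\upshape (a)]
\item\label{I:represented}
The bundles $\LL(n)$ and $\LL^{-1}(n)$ are globally generated.
Thus $\LL \simeq \LL_M$ for some $M \in Y_n(\kbar)$, and if $\LL$ is defined over
$\ksep$, then $M$ can be chosen in $Y_n(\ksep)$.
\item\label{I:one component}
The $M \in Y_n(\kbar)$ such that $\LL_M$ is algebraically equivalent to $\LL$ are
exactly the $\kbar$-points of one connected component of $\Ybar_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\II$ be the ideal sheaf of $X$ in $\PP^N$.
The bundle $(\II/\II^2)(\delta)$ is globally generated, and hence so is its
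determinant $\omega_X^{-1}((N-d)\delta-N-1)$.
Since $c-d > (N-d)\delta-N-1$, the bundle $\omega_X^{-1}(c-d)$ is ample.

Let $P$ be the reduced component of $\PIC_{\Xbar/\kbar}$ containing $\LL$, and let
$\scrP$ be a Poincar\'e bundle on $\Xbar \times P$.
Each $b \in P(\kbar)$ has an affine open neighborhood $B$ with $\omega_B$ trivial.
For either sign, the bundle
\[
	\scrA := \omega_X^{-1}(c-d) \otimes \scrP^{\pm 1}(n-c)
\]
is, on each closed fiber, the product of an ample bundle and a nef bundle, so it is
ample there.
By Lemma~\ref{L:Keeler}, $\scrP(n)$ and $\scrP^{-1}(n)$ are globally generated on
$\Xbar \times B$.
\begin{enumerate}[\upshape (a)]
\item
Take $b$ to be the point corresponding to $\LL$, and restrict to the fiber above it.
For the last claim, note that global generation descends from $\kbar$ to $\ksep$.
\item
For each $b \in P(\kbar)$, the generating pairs for $\scrP_b$ form a nonempty open
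subset of an affine space, which is connected.
So all $M$ with $\LL_M \simeq \scrP_b$ lie in a single connected component
$\gamma(b)$ of $\Ybar_n$.

By global generation, some generating pair for $\scrP_b$ extends to tuples $s,s'$ of
sections on $\Xbar \times B$.
Since $X$ is proper, these restrict to a generating pair above every point of an
open neighborhood $U$ of $b$.
Then $(s_i s'_j)$ defines a morphism $U \to \Ybar_n$ sending each $b'$ into
$\gamma(b')$.
As $U$ is connected, $\gamma$ is constant on $U(\kbar)$.
So $\gamma$ is locally constant, hence constant.
Conversely, \eqref{E:to Pic} maps the connected set $\gamma(b)$ into the component
$P$.\qedhere
\end{enumerate}
\end{proof}

\section{Hypotheses and conjectures}\label{S:hypotheses}

\subsection{Explicit representation of objects}

The input field $k$ is the fraction field of a domain presented by generators and
relations over $\Z$.
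Varieties are given by equations, and cycles by their components and multiplicities.
We compute in $\ksep$ and $\kbar$ by adjoining roots of polynomials as they are
needed.
A finitely generated $G$-module is given by a presentation as an abelian group,
a finite Galois extension $k'$ of $k$, and an action of $\Gal(k'/k)$.

We freely use the standard algorithms of commutative algebra over these fields
(see \cite{Vasconcelos} and \cite[Part~II]{MO}):
elimination, decomposition into irreducible or geometric connected components,
$\Tor$ modules, Hilbert polynomials, and global sections of line bundles.
In particular, we can write down $Y_n$, and compute the connected components of
$\Ybar_n$; these are defined over a finite separable extension of $k$.

\begin{definition}[cf.~{\cite[Definition~7.1]{PTvL}}]\label{D:compute}
Let $f$ be a $G$-homomorphism from a submodule of $\calZ^p(\Xsep)$ to a finitely
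generated $G$-module $A$.
We say that we \defi{compute} $f$ if we produce an explicit $G$-module identified
with $A$, together with an algorithm evaluating $f$ on any cycle in its domain.
\end{definition}

\subsection{Computability of \'etale cohomology}

The following is \cite[Hypothesis~7.4]{PTvL}.

\begin{hypothesis}\label{H:etale}
From $k$, $X$, $\ell$, $i$, and $n$, one can compute the finite $G$-module
$\HH^i(\Xsep,\Z/\ell^n\Z)$ up to isomorphism.
\end{hypothesis}

Twisting by a power of the cyclotomic character modulo $\ell^n$ then gives $\HH^i_n$.
We need only the degrees $i=2p-1$ and $i=2p$.

\subsection{The Tate conjecture}

In Setup~\ref{Setup}, let $W \subseteq V^\Tate$ be the $\Q_\ell$-span of the classes
of the cycles in $\calZ^p(\Xsep)$.

\begin{conjectureT}
We have $W = V^\Tate$.
\end{conjectureT}

\begin{conjectureE}
The kernel of $\calZ^p(\Xsep) \to V$ is the group of numerically trivial cycles.
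\end{conjectureE}

That kernel always consists of numerically trivial cycles, since cup products compute
intersection numbers.
Matsusaka's theorem implies $\rmE^1(X,\ell)$.

\begin{lemma}\label{L:rho}
We have $\rk \Num^p\Xsep \le r$, with equality if and only if both $\rmT^p(X,\ell)$
and $\rmE^p(X,\ell)$ hold.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_\rho$ represent a basis of $\Num^p\Xsep$, and choose $p$-cycles
$y_1,\ldots,y_\rho$ with $\det(y_i.z_j) \ne 0$.
Cup product with the $y_i$ is a surjection $W \to \Q_\ell^\rho$ that kills the classes
of numerically trivial cycles.
If it is injective, then $\rmE^p(X,\ell)$ holds.
Conversely, if $\rmE^p(X,\ell)$ holds, then the $z_j$ span $W$.
So $\rho \le \dim W \le r$, and the two inequalities are equalities exactly when
$\rmE^p(X,\ell)$ and $\rmT^p(X,\ell)$ hold, respectively.
\end{proof}

\section{Algorithms}\label{S:algorithms}

\subsection{Computing \texorpdfstring{$\Num^p \Xsep$}{Num}}

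If $y$ and $z$ are integral subvarieties of complementary dimensions in $\Xsep$
(or $\Xbar$), then
\[
	y.z = \sum_{i=0}^d (-1)^i \chi\bigl(\mathscr{T}\!or_i(\OO_y,\OO_z)\bigr),
\]
whether or not they meet properly.
This follows from the Riemann--Roch theorem, because the Chern character of $\OO_y$
is $[y]$ plus terms of higher codimension \cite[\S15.2]{Fulton}.
Each Euler characteristic is the constant term of the Hilbert polynomial of a $\Tor$
module over the homogeneous coordinate ring.
So intersection numbers are computable (cf.~\cite[Remark~8.9]{PTvL}).

\begin{theorem}[Computing $\Num^p\Xsep$]\label{T:Num}
\hfill
\begin{enumerate}[\upshape (a)]
\item\label{I:rank}
Under Hypothesis~\ref{H:etale}, there is an algorithm with input $(k,X,p,\ell)$ that
halts if and only if $\rmT^p(X,\ell)$ and $\rmE^p(X,\ell)$ both hold.
When it halts, its output is $\rk\Num^p\Xsep$.
\item
Given $k$, $X$, $p$, and the integer $\rho = \rk\Num^p\Xsep$, one can compute,
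unconditionally, a $G$-homomorphism from $\calZ^p(\Xsep)$ to a finitely generated
torsion-free $G$-module $A$ that identifies $\Num^p\Xsep$ with a submodule of finite
index. One can also compute $\rk\Num^p X$.
\end{enumerate}
\end{theorem}

\begin{proof}
\hfill
\begin{enumerate}[\upshape (a)]
\item
For $t=1,2,\ldots$, compute $\HH^{2p-1}_t$ and $\HH^{2p}_t$ and compare their
finitely many subquotients, until a separating $t$ appears.
By Lemma~\ref{L:separating}, this happens, and then $\ell^t\HH^{2p}_\tors=0$.
Enlarge $k$ inside $\ksep$ so that $G$ acts trivially on $\HH^{2p}_{t+2}$;
this changes neither $\Xsep$ nor $V^\Tate$.
The integers $u_n$ of Proposition~\ref{P:upper} are computable.
Search for an $n \ge 1$ and for cycles $y_i$ and $z_j$ on $\Xsep$, of dimension $p$
and codimension $p$ respectively, such that $(y_i.z_j)$ is a nonsingular
$u_n \times u_n$ matrix (the empty matrix is allowed). Output $u_n$.

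If the search succeeds, then $u_n \le \rk\Num^p\Xsep \le r \le u_n$, so the output
is correct and equals $r$.
Conversely, if $\rk\Num^p\Xsep = r$, then the search succeeds, since $u_n=r$ for
large $n$. Now apply Lemma~\ref{L:rho}.
\item
We argue as in \cite{PTvL}.
Search for finite $G$-stable sets $I$ of $p$-cycles and $J$ of codimension~$p$ cycles
whose intersection matrix has rank $\rho$.
The map $\phi(z) := (y.z)_{y \in I}$ to the permutation module $\Z^I$ is
$G$-equivariant and has image of rank $\rho$, so it embeds $\Num^p\Xsep$.
Take $A$ to be the saturation in $\Z^I$ of the span of $\phi(J)$.

The sum of the Galois conjugates of a cycle on $\Xsep$ descends to $X$.
Applied to $p$-cycles, this shows that an element of $\calZ^p(X)$ is numerically
trivial on $X$ if and only if it is so on $\Xsep$.
Applied in codimension $p$, it shows that every class in $(\Num^p\Xsep)^G$ has a
positive multiple in $\Num^p X$.
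Hence $\rk\Num^p X = \rk A^G$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Deciding algebraic equivalence of divisors}

\begin{lemma}\label{L:decide}
Given a divisor $D$ on $\Xbar$, one can decide whether its class in $\NS\Xbar$ is $0$.
\end{lemma}

\begin{proof}
Try $a=0,1,\ldots$ until $\OO(D)(a)$ and $\OO(-D)(a)$ are globally generated, and put
$n := a+c$.
Search for generating pairs for $\OO(D)$ and for $\OO$, and form the corresponding
matrices in $Y_n(\kbar)$.
By Proposition~\ref{P:components}\eqref{I:one component}, the class of $D$ is $0$ if
and only if these two matrices lie in the same connected component of $\Ybar_n$.
\end{proof}

\begin{lemma}\label{L:relations}
Given divisors $E_1,\ldots,E_m$ on $\Xbar$, one can compute the kernel $R$ of the
homomorphism $\Z^m \to \NS\Xbar$ that they define.
\end{lemma}

\begin{proof}
List the curves $C_1,C_2,\ldots$ on $\Xbar$.
Let $R_j \subseteq \Z^m$ consist of the combinations of the $E_i$ having degree $0$
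on $C_1,\ldots,C_j$.
These computable subgroups contain $R$.
They are saturated and decreasing, so they stabilize at the group of numerically
trivial combinations.
By Matsusaka's theorem, $eR_j \subseteq R$ for some $j$ and some $e \ge 1$.
Search for such a pair $(j,e)$, by applying Lemma~\ref{L:decide} to a basis of $eR_j$.
Then apply the same lemma to one representative of each of the finitely many cosets
of $eR_j$ in $R_j$, to see which cosets lie in $R$.
\end{proof}

\subsection{Computing the N\'eron--Severi group}

The next lemma matters only when $k$ is imperfect.
It follows from quantifier elimination for separably closed fields \cite{Haran},
but the direct proof is short.

\begin{lemma}\label{L:sep point}
Given a scheme $Y$ of finite type over $k$, one can decide whether $Y(\ksep)$ is
nonempty.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, and may assume that $Y$ is affine and integral.
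If its smooth locus is nonempty, then $Y$ has a $\ksep$-point \cite[Tag~056U]{Stacks}.
Otherwise $\kappa>0$.
Write the coordinate ring of $Y$ as a localization of a finitely generated domain $S$
over $\F_\kappa$.
Since $\F_\kappa$ is perfect, the Jacobian criterion yields a nonzero $f \in S$ such
that $S[1/f]$ is regular.
Then $Y$ is regular where $f \ne 0$.
A regular point whose residue field is separable over $k$ is a smooth point
\cite[Tag~00TV]{Stacks}.
So every $\ksep$-point of $Y$ lies in the subscheme $f=0$, which has smaller dimension.
\end{proof}

For a finite set $\calD$ of divisors on $\Xsep$, let $A_\calD \subseteq \NS\Xsep$ be
the saturation of the $G$-submodule that $\calD$ generates, and let
$\calZ_\calD \subseteq \calZ^1(\Xsep)$ be its inverse image.
For example, $A_\emptyset = (\NS\Xsep)_\tors$.

\begin{theorem}[Computing $\NS\Xsep$]\label{T:NS}
\hfill
\begin{enumerate}[\upshape (a)]
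\item\label{I:saturate}
Given $k$, $X$, and $\calD$, one can compute the $G$-homomorphism
$\calZ_\calD \to A_\calD$.
In particular, one can compute the $G$-module $(\NS\Xsep)_\tors$.
\item\label{I:given rank}
Given $k$, $X$, and the integer $\rho = \rk\NS\Xsep$, one can compute the
$G$-homomorphism $\calZ^1(\Xsep) \to \NS\Xsep$.
\item\label{I:main}
Under Hypothesis~\ref{H:etale}, there is an algorithm with input $(k,X,\ell)$ that
halts if and only if $\rmT^1(X,\ell)$ holds.
When it halts, it has computed the $G$-homomorphism $\calZ^1(\Xsep) \to \NS\Xsep$.
\end{enumerate}
\end{theorem}

\begin{proof}
\hfill
\begin{enumerate}[\upshape (a)]
\item
Let $D_1,\ldots,D_s$ be the Galois conjugates of the members of $\calD$.
Find $a_i \ge 0$ such that both bundles $\OO(\pm D_i)(a_i)$ are globally generated.
Put $a := \sum a_i$ and $n := a+c$.
Use Lemma~\ref{L:sep point}, over a finite separable extension of $k$, to determine
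which geometric connected components of $Y_n$ have a $\ksep$-point.
On each of these, search for such a point $M$, and write down a divisor representing
$\LL_M$.
Call these divisors $E_1,\ldots,E_m$.

We claim that the subgroup $\Delta \subseteq \NS\Xsep$ generated by the $D_i$ and the
$E_j$ contains $A_\calD$.
Any $x \in A_\calD$ is numerically equivalent to $\sum q_i D_i$ for some $q_i \in \Q$.
After subtracting an integer combination of the $D_i$, we may assume that
$0 \le q_i < 1$.
Then for every curve $C$ on $\Xbar$,
\[
	|x.C| \le \sum_i |D_i.C| \le a \deg C,
\]
so $x$ is $a$-bounded.
By Proposition~\ref{P:components}\eqref{I:represented}, $x$ is the class of $\LL_M$
for some $M \in Y_n(\ksep)$.
By \eqref{E:to Pic}, this class depends only on the component containing $M$,
so it is the class of some $E_j$. This proves the claim.

Lemma~\ref{L:relations} gives a presentation of $\Delta$.
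By the claim, $A_\calD$ is the saturation in $\Delta$ of the span of the $D_i$,
so linear algebra over $\Z$ gives a presentation of $A_\calD$, with a divisor
representing each element.
To find the class of $z \in \calZ_\calD$, run through $A_\calD$ until
Lemma~\ref{L:decide} finds a representative algebraically equivalent to $z$.
Finally, choose a finite Galois extension $k'$ of $k$ over which the $D_i$ and $E_j$
are defined.
Then $G$ acts on $A_\calD$ through $\Gal(k'/k)$, and we obtain the action by finding
the classes of the conjugates of the generators.
\item
Search for $\rho$ divisors and $\rho$ curves on $\Xsep$ whose intersection matrix is
nonsingular.
If $\calD$ is the set of these divisors, then $A_\calD = \NS\Xsep$,
so \eqref{I:saturate} applies.
\item
By Matsusaka's theorem, $\rmE^1(X,\ell)$ holds and $\rk\NS\Xsep = \rk\Num^1\Xsep$.
Run the algorithm of Theorem~\ref{T:Num}\eqref{I:rank} with $p=1$, and pass its
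output to \eqref{I:given rank}.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Both theorems remain true for $\Xbar$ in place of $\Xsep$.
For Theorem~\ref{T:Num}, every cycle on $\Xbar$ has a positive multiple defined over
$\ksep$, so the rank is unchanged, and $\phi$ still takes values in the saturated
subgroup $A$.
For Theorem~\ref{T:NS}, omit Lemma~\ref{L:sep point} and choose a $\kbar$-point on
every component of $\Ybar_n$.
\end{remark}

\end{document}
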